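\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dcat}{dcat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\dsecat}{dsecat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\dTC}{dTC}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lim}{lim}
\DeclareMathOperator*{\holim}{holim}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cU{{\mathcal U}}
\def\m{\medskip}

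\begin{document}

\title[Distributional Category and Localization]{Distributional Category of
Spaces and the Rational Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Dranishnikov and Jauhari, the distributional category
$\dcat X$ of a finite complex is at least its rational cup-length. We prove
that, for simply connected $X$, the inequality $\dcat X\le n$ implies that
the localization $X[1/(n+1)!]$ has Lusternik--Schnirelmann category at most
$n$, and that no smaller set of primes will do. The implication also holds
for topological complexity. In particular, the distributional and the
classical invariants of simply connected rational spaces are equal. This
solves a problem of Jauhari and Oprea.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a fibration we mean a Hurewicz fibration, and by an ANR a metrizable
absolute neighborhood retract. The distributional category $\dcat X$ counts
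the paths that a continuous random contraction of $X$ has to use at a single
point. Together with the distributional topological complexity, it was
introduced by Dranishnikov and Jauhari \cite{DJ} and, with another topology
on measures, by Knudsen and Weinberger \cite{KW}. It never exceeds the
Lusternik--Schnirelmann category $\cat X$, and it can be much smaller: for
all real projective spaces it equals $1$. The basic estimate from below is
the following.

\begin{thm}[Dranishnikov--Jauhari \cite{DJ}]\label{t:DJ}
Let $X$ be a connected finite complex. If $u_1\cup\dots\cup u_n\ne0$ for some
classes $u_i\in H^*(X;\Q)$ of positive dimensions, then $\dcat X\ge n$.
\end{thm}

Cohomological bounds of this kind for related invariants are given in
\cite{J,DG}. For simply connected $X$, the rational cup-length is only a
first approximation to the category of the rationalization $X_\Q$, which
F\'elix and Halperin \cite{FH} expressed through the minimal model of $X$.
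Jauhari and Oprea \cite{JO} posed the problem of finding such an expression
for $\dcat X_\Q$. We solve it by proving that
\[
\dcat X_\Q=\cat X_\Q\le\dcat X,
\]
see Corollaries~\ref{c:rational} and~\ref{c:model}. This is a special case of
a comparison theorem for fibrations (Theorem~\ref{t:main}), in which only
finitely many primes are inverted. All of these primes are needed
(Theorem~\ref{t:sharp}).

\m Let us define the invariants. The \emph{sectional category} $\secat p$ of
a fibration $p:E\to B$ is the least $n$ such that $B$ is a union of $n+1$
open sets over each of which $p$ has a section. For a metric space $E$, let
$\cB_k(E)$ be the set of probability measures on $E$ with at most $k$ points
in the support, equipped with the L\'evy--Prokhorov metric. Thus, if the
distance between $\mu$ and $\mu'$ is less than $\varepsilon$, then
\begin{equation}\label{eq:LP}
\mu(A)\le\mu'(A^\varepsilon)+\varepsilon
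\end{equation}
for all $A\subset E$, where $A^\varepsilon$ is the $\varepsilon$-neighborhood
of $A$.

\begin{defin}[\cite{DJ,J}]\label{d:dsecat}
The \emph{distributional sectional category} $\dsecat p$ of a fibration
$p:E\to B$ of metric spaces is the least $n$ for which there is a continuous
map $B\to\cB_{n+1}(E)$, $b\mapsto\mu_b$, with $\supp\mu_b\subset p^{-1}(b)$
for all $b$.

Let $X$ be a path connected ANR. Let $p_1:P_0X\to X$ be the end point map on
the space of paths that start at the base point. For $r\ge2$, let
$p_r:X^{[0,1]}\to X^r$ be the evaluation at the points $i/(r-1)$,
$0\le i\le r-1$. Put
\[
\TC_rX=\secat p_r,\qquad \dTC_rX=\dsecat p_r .
\]
For $r=1$ these numbers are $\cat X$ and $\dcat X$. For $r=2$ they are the
topological complexity and its distributional version, and for $r>2$ the
sequential ones.
\end{defin}

The path spaces above are ANRs \cite{Hu}. Local sections and a partition of
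unity produce a map $b\mapsto\mu_b$, and so $\dsecat p\le\secat p$.

\m Our main result reverses the last inequality. Suppose that $E$ and $B$ are
ANRs, that the fibers of $p$ are path connected, and that $(n+1)!$ acts
invertibly on their reduced homology. Then $\dsecat p\le n$ if and only if
$\secat p\le n$. Nothing is assumed about the dimension or the fundamental
group of $B$. For simply connected $X$ and every $r\ge1$ we deduce that
\[
\dTC_rX\le n\quad\Longrightarrow\quad \TC_r X[1/(n+1)!]\le n .
\]
For arbitrary fibers we obtain a cohomological statement, which extends
Theorem~\ref{t:DJ} to category weight and to local coefficients
(Theorem~\ref{t:weight}). The proofs use only the supports of the measures
$\mu_b$. The factorial enters at one place: over $\Z[1/k!]$, the category of
non-empty sets with at most $k$ elements has cohomological dimension less
than $k$.

Section~\ref{s:holim} contains this algebraic fact and its consequence for
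homotopy limits. In Section~\ref{s:multi} we pass from multivalued sections
to sections of fibrations with local fibers. The theorems announced above are
derived in Section~\ref{s:main}.

\section{Homotopy limits over categories of finite sets}\label{s:holim}

In this section and the next one we fix $k\ge2$ and put $R=\Z[1/k!]$.

\begin{defin}
We denote by $\cF_k$ the category whose objects are the sets
$[j]=\{1,\dots,j\}$, $1\le j\le k$, and whose morphisms are all maps between
them.
\end{defin}

All functors below are covariant. For a functor $A$ from a small category
$\cD$ to abelian groups, $\Lim^iA$ is the cohomology of the standard cochain
complex with terms $\prod_{d_0\to\dots\to d_i}A(d_i)$. If $A$ takes values in
$R$-modules, then $\Lim^iA=\Ext^i(\underline R,A)$, where $\underline R$ is
the constant functor and $\Ext$ is taken in the category of functors from
$\cD$ to $R$-modules.

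The resolution in the next proof is familiar in the representation theory of
finite sets, cf.~\cite{W}.

\begin{lem}\label{l:cd}
For every functor $A$ from $\cF_k$ to $R$-modules, $\Lim^iA=0$ for $i\ge k$.
\end{lem}

\begin{proof}
Let $R[S]$ be the free $R$-module on $S$. For $1\le j\le k$ the functor
\[
S\mapsto R[S]^{\otimes j}=R[\Map([j],S)]
\]
is projective by the Yoneda lemma. Since $j!$ is invertible in $R$,
antisymmetrization exhibits $S\mapsto\Lambda^jR[S]$ as a direct summand of
it. So this functor is projective too. Consider the complex
\[
0\to\Lambda^kR[S]\to\dots\to\Lambda^2R[S]\to\Lambda^1R[S]\to R\to0,
\]
whose differential is the contraction with the augmentation $R[S]\to R$. It
is natural with respect to all maps of sets. For $1\le|S|\le k$ it is the
augmented oriented chain complex of the simplex spanned by $S$, and hence it
is exact. Thus $\underline R$ has a projective resolution of length $k-1$.
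\end{proof}

\m Homotopy limits and localizations of spaces are formed on their singular
complexes, which we omit from the notation. A point of $\holim_\cD Y$ is a
family of maps $|\cD/d|\to Y(d)$ that is natural in $d$. A functor
$S:\cC\to\cD$ induces a map $\holim_\cD Y\to\holim_\cC Y\circ S$, and an
objectwise weak equivalence of diagrams induces a weak equivalence of
homotopy limits \cite[Ch.~XI]{BK}.

The following lemma is a case of the obstruction theory of Dwyer and Kan
\cite{DK}.

\begin{lem}\label{l:obstruction}
Let $Y$ be a functor from a small category $\cD$ to non-empty, path
connected, simple spaces. If $\Lim^{i+1}\pi_iY=0$ for all $i\ge1$, then
$\holim_\cD Y\ne\emptyset$.
\end{lem}

\begin{proof}
Since the spaces are simple, the functors $\pi_iY$ are defined without base
points. The diagram $d\mapsto|\cD/d|$ is built from free cells, one of
dimension $i$ for each non-degenerate chain $d_0\to\dots\to d_i$. To map such
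a cell to $Y$ means to give a map $\Delta^i\to Y(d_i)$ with prescribed
boundary values. For $i\le1$ this is possible by connectedness.

Suppose that a natural map is given on the $i$-skeleton, $i\ge1$. The
boundaries of the $(i+1)$-cells define the obstruction cocycle, whose class
lies in $\Lim^{i+1}\pi_iY=0$. So we can change the map on the $i$-cells,
keeping it on the $(i-1)$-skeleton, so that it extends to the
$(i+1)$-skeleton. Each skeleton is changed only finitely many times, and in
the limit we get a point of $\holim_\cD Y$.
\end{proof}

\m Let $L$ be Bousfield's localization with respect to $H_*(-;R)$, see
\cite{B}. It is a functor with values in Kan complexes, it preserves weak
equivalences, and it comes with a natural map $Y\to LY$. For connected
nilpotent $Y$ this map is the usual localization, which tensors the homotopy
groups with $R$. We call $Y$ \emph{$R$-local} if $Y\to LY$ is a weak
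equivalence. For a connected simple space, this holds if and only if the
homotopy groups are $R$-modules, and also if and only if the reduced integral
homology groups are $R$-modules \cite[Ch.~V]{BK}.

We write $F^{*k}$ for the join of $k$ copies of $F$. Its points are ordered
formal sums $\sum_{j=1}^kt_jx_j$ with $t_j\ge0$, $\sum t_j=1$ and $x_j\in F$,
where $x_j$ is disregarded if $t_j=0$. We use Milnor's topology \cite{M},
that is, the coarsest one for which all $t_j$ are continuous and each $x_j$
is continuous on the set $\{t_j>0\}$.

\begin{prop}\label{p:holim}
The space $\holim_{S\in\cF_k}L(S^{*k})$ is non-empty.
\end{prop}

\begin{proof}
The join $S^{*k}$ is homotopy equivalent to a wedge of $(|S|-1)^k$ spheres of
dimension $k-1$. For $k\ge3$ it is simply connected. For $k=2$ we have
$|S|\le2$, and so it is contractible or a circle. In all cases $L(S^{*k})$ is
a $(k-2)$-connected simple space whose homotopy groups are $R$-modules.
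Therefore $\Lim^{i+1}\pi_iL(S^{*k})$ vanishes for $i\le k-2$ because the
coefficients are zero, and for $i\ge k-1$ by Lemma~\ref{l:cd}. It remains to
apply Lemma~\ref{l:obstruction}.
\end{proof}

\begin{lem}\label{l:join}
If $F$ is path connected and the groups $\widetilde H_i(F;\Z)$ are
$R$-modules, then $F^{*k}$ is simply connected and $R$-local.
\end{lem}

\begin{proof}
A join of two or more path connected spaces is simply connected, and its
reduced homology is built from tensor and torsion products of the reduced
homology groups of the factors \cite[\S2]{M}. These products are $R$-modules.
\end{proof}

\section{Preliminary results on multivalued sections}\label{s:multi}

\begin{defin}\label{d:ksection}
A \emph{$k$-section} of a map $p:E\to B$ assigns to each $b\in B$ a set
$\sigma(b)\subset p^{-1}(b)$ with $1\le|\sigma(b)|\le k$, in such a way that
$\{b\mid\sigma(b)\cap U\ne\emptyset\}$ is open for every open $U\subset E$.
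\end{defin}

\begin{lem}\label{l:support}
If $\dsecat p\le k-1$, then $p$ has a $k$-section.
\end{lem}

\begin{proof}
Put $\sigma(b)=\supp\mu_b$. Let $U$ be open and let $e\in\sigma(b)\cap U$.
Choose a positive $\varepsilon<\mu_b(\{e\})$ such that the $\varepsilon$-ball
about $e$ lies in $U$. By \eqref{eq:LP}, for all $b'$ near $b$ we have
$\mu_{b'}(U)\ge\mu_b(\{e\})-\varepsilon>0$.
\end{proof}

\m For a fibration $p:E\to B$, let $J_k(p)\subset E^{*k}$ consist of the sums
$\sum t_je_j$ in which all $e_j$ with $t_j>0$ lie in one fiber. The
projection $J_k(p)\to B$ is a fibration, since paths can be lifted in each
coordinate separately. Its fibers are the $k$-fold joins of the fibers of
$p$. By a theorem of Schwarz \cite{Sv}, for paracompact $B$ this projection
has a section if and only if $\secat p\le k-1$.

Until the end of the section, $p:E\to B$ is a fibration of ANRs with a
$k$-section $\sigma$. We embed $E$ and $B$ as closed subsets of normed linear
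spaces \cite{AE}, and we choose open neighborhoods $O_E$, $O_B$ with
retractions $r_E:O_E\to E$ and $r_B:O_B\to B$. Put
$f=pr_E:O_E\to B\subset O_B$.

\begin{defin}\label{d:chart}
A \emph{chart} is a pair $c=(V,\cU)$, where $V$ is a bounded convex open
subset of $O_B$, and $\cU$ is a non-empty family of at most $k$ pairwise
disjoint, non-empty, convex open subsets of $f^{-1}(V)$. We write $V(c)=V$,
we let $U(c)$ be the union of the members of $\cU$, and we put
\[
\chi(c)=\{b\in B\cap V(c)\mid\sigma(b)\cap U(c)\ne\emptyset\}.
\]
The charts form a poset $\cC$, in which $(V',\cU')\le(V,\cU)$ if
$V'\subset V$ and each member of $\cU'$ is contained in a member of $\cU$.
\end{defin}

The sets $\chi(c)$ are open in $B$, and $c'\le c$ implies
$\chi(c')\subset\chi(c)$. Since the members of $\cU$ are disjoint, a relation
$c'\le c$ determines a map $\cU'\to\cU$. After numbering the members of each
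family, we get a functor $S:\cC\to\cF_k$.

Posets of disjoint convex sets are used in a similar way in the theory of Ran
spaces \cite[\S5.5]{L}.

\begin{lem}\label{l:contractible}
For every $b\in B$, the poset $\cC_b=\{c\in\cC\mid b\in\chi(c)\}$ has a
contractible nerve.
\end{lem}

\begin{proof}
Let $P$ be the poset of non-empty subsets of $\sigma(b)$. Its nerve is
contractible, because it has a largest element. The formula
$c\mapsto\sigma(b)\cap U(c)$ defines a monotone map $\cC_b\to P$. By
Quillen's Theorem~A \cite{Q}, it is enough to show that for each $A\in P$ the
poset
\[
\cC_{b,A}=\{c\in\cC\mid b\in V(c),\ A\subset U(c)\}
\]
has a contractible nerve.

Take $c_1,\dots,c_s\in\cC_{b,A}$, $s\ge0$. Choose an open ball
$V\subset O_B$ about $b$ that lies in all $V(c_i)$. Since $f(a)=b$ for
$a\in A$, there are pairwise disjoint open balls $U_a\subset f^{-1}(V)$ about
the points $a\in A$. We take them so small that, for each $i$, the ball $U_a$
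lies in the member of the family of $c_i$ that contains $a$. As $|A|\le k$,
the pair $(V,\{U_a\})$ is a chart. It belongs to $\cC_{b,A}$ and is a lower
bound for $c_1,\dots,c_s$. So $\cC_{b,A}$ is non-empty and directed
downwards, and its nerve is contractible.
\end{proof}

For a fibration $q:Y\to B$ and a chart $c$, put
\[
Y(c)=\{(v,y)\in V(c)\times Y\mid r_B(v)=q(y)\}.
\]
These spaces and their inclusions form a diagram on $\cC$. The projection
$Y(c)\to V(c)$ is a fibration with a contractible base, and so $Y(c)$ is
homotopy equivalent to a fiber of $q$.

\begin{lem}\label{l:glue}
If $\holim_{c\in\cC}Y(c)\ne\emptyset$, then $q$ has a section.
\end{lem}

\begin{proof}
We use the following theorem \cite[Theorem~A.3.1]{L}. Let $\chi$ be a functor
from a small category to the poset of open subsets of a space $B$. Suppose
that for each $b\in B$ the full subcategory of objects $c$ with $b\in\chi(c)$
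has a contractible nerve. Then the singular complex of $B$ is the homotopy
colimit of the singular complexes of the sets $\chi(c)$.

Let $Z$ be the realization of this homotopy colimit for our $\chi$. An
$i$-simplex of $Z$ is a chain $c_0\le\dots\le c_i$ together with a singular
$i$-simplex of $\chi(c_0)$. There are projections $\varepsilon:Z\to B$ and
$\rho:Z\to|\cC|$. By Lemma~\ref{l:contractible}, $\varepsilon$ is a weak
equivalence. It is a homotopy equivalence, since an ANR has the homotopy type
of a CW complex.

A point of the homotopy limit is a natural family of maps
$|\cC_{\le c}|\to Y(c)$. By naturality, on a simplex with largest vertex $d$
all of them agree with the map indexed by $d$. So they define a map
$g:|\cC|\to O_B\times Y$ with $g(|\cC_{\le c}|)\subset Y(c)$. Write
$g\rho(z)=(v(z),y(z))$. If $z$ lies in a simplex with the chain
$c_0\le\dots\le c_i$, then
\[
\varepsilon(z)\in\chi(c_0)\subset V(c_i)\quad\text{and}\quad v(z)\in V(c_i).
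\]
The set $V(c_i)$ is convex, and hence the homotopy
$r_B\bigl((1-t)\varepsilon(z)+tv(z)\bigr)$ is defined. It joins $\varepsilon$
to $r_Bv=qy$. Composing $y$ with a homotopy inverse of $\varepsilon$, we get
a homotopy section of $q$. As $q$ is a fibration, it has a section.
\end{proof}

\begin{lem}\label{l:transport}
Let $q:Y\to B$ be a fibration and let $h:J_k(p)\to Y$ be a map over $B$. Then
there are maps $\theta_c:U(c)^{*k}\to Y(c)$ that are natural in $c\in\cC$.
\end{lem}

\begin{proof}
Fix a lifting function for $p$. For a point $e\in E$ and a path $\gamma$ in
$B$ with $\gamma(0)=p(e)$, let $\tau(e,\gamma)\in p^{-1}(\gamma(1))$ be the
end of the lifted path. It is continuous in $(e,\gamma)$.

For $x=\sum t_ju_j\in U(c)^{*k}$, let $v(x)\in V(c)$ be the convex
combination of the points $f(u_j)$ with the coefficients $t_j$. The map $v$
is continuous, because $V(c)$ is bounded. For $t_j>0$ the path
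\[
\gamma_j(s)=r_B\bigl((1-s)f(u_j)+sv(x)\bigr)
\]
goes from $p(r_Eu_j)$ to $r_Bv(x)$. Hence the formal sum
$w(x)=\sum t_j\,\tau(r_Eu_j,\gamma_j)$ is a point of $J_k(p)$ over
$r_Bv(x)$. Its coordinates are continuous where they are defined, and so $w$
is continuous. Put $\theta_c(x)=(v(x),hw(x))$. This formula does not involve
$c$, which gives the naturality.
\end{proof}

\begin{prop}\label{p:section}
Let $p:E\to B$ be a fibration of ANRs that has a $k$-section. Let $q:Y\to B$
be a fibration with $\Z[1/k!]$-local fibers. If there is a map $J_k(p)\to Y$
over $B$, then $q$ has a section.
\end{prop}

\begin{proof}
The map $U(c)\to S(c)$ that collapses each member of the family to a point is
a homotopy equivalence, and it is natural in $c$. So is the induced map
$U(c)^{*k}\to S(c)^{*k}$. The spaces $Y(c)$ are $R$-local, being homotopy
equivalent to fibers of $q$. Using the functor $S$ and the maps $\theta_c$ of
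Lemma~\ref{l:transport}, we obtain maps
\begin{gather*}
\holim_{S\in\cF_k}L(S^{*k})\longrightarrow\holim_{c\in\cC}L(S(c)^{*k})
\overset{\simeq}{\longleftarrow}\holim_{c\in\cC}L(U(c)^{*k}),\\
\holim_{c\in\cC}L(U(c)^{*k})\longrightarrow\holim_{c\in\cC}LY(c)
\overset{\simeq}{\longleftarrow}\holim_{c\in\cC}Y(c),
\end{gather*}
in which the arrows pointing to the left are weak equivalences. The first
space is non-empty by Proposition~\ref{p:holim}. Hence so is the last one,
and Lemma~\ref{l:glue} applies.
\end{proof}

\section{The distributional category, topological complexity, and
localization}\label{s:main}

For a subring $K\subset\Q$ and a simply connected ANR $X$, we denote by
$\lambda:X\to X_K$ the $K$-localization. We take $X_K$ to be an ANR, for
instance a simplicial complex with the metric topology.

\begin{thm}\label{t:main}
Let $p:E\to B$ be a fibration of ANRs. Let $p':E'\to B$ be a fibration with
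path connected fibers whose reduced integral homology groups are
$\Z[1/(n+1)!]$-modules, and suppose that there is a map $E\to E'$ over $B$.
If $\dsecat p\le n$, then $\secat p'\le n$.

In particular, if the fibers of $p$ itself satisfy these conditions, then
$\dsecat p\le n$ if and only if $\secat p\le n$.
\end{thm}

\begin{proof}
If $n=0$, then $p$ has a section, and so does $p'$. Let $n\ge1$ and put
$k=n+1$. By Lemma~\ref{l:support}, $p$ has a $k$-section. The map $E\to E'$
induces a map $J_k(p)\to J_k(p')$ over $B$, and the fibers of $J_k(p')$ are
$\Z[1/k!]$-local by Lemma~\ref{l:join}. By Proposition~\ref{p:section}, the
fibration $J_k(p')\to B$ has a section. Thus $\secat p'\le n$.
\end{proof}

\begin{cor}\label{c:fibers}
Let $p$ be a fibration of ANRs with path connected fibers. If the reduced
integral homology groups of the fibers are $\Q$-vector spaces, then
$\dsecat p=\secat p$. If they are $\Z_{(\ell)}$-modules for a prime $\ell$,
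then
\[
\min\{\dsecat p,\ \ell-1\}=\min\{\secat p,\ \ell-1\}.
\]
\end{cor}

\begin{proof}
Put $n=\dsecat p\le\secat p$. Theorem~\ref{t:main} gives $\secat p=n$ in the
first case whenever $n$ is finite, and in the second case whenever
$n\le\ell-2$. For the remaining values of $n$ the claims follow from
$n\le\secat p$.
\end{proof}

\begin{thm}\label{t:local}
Let $X$ be a simply connected ANR, let $r\ge1$, and let $K\subset\Q$ be a
subring in which $(n+1)!$ is invertible. If $\dTC_rX\le n$, then
$\TC_rX_K\le n$. In particular, $\dcat X\le n$ implies $\cat X_K\le n$.
\end{thm}

\begin{proof}
For $n=0$ the space $X$ is contractible, so let $n\ge1$. Let $\bar p$ be the
fibration $p_r$ for the space $X_K$, and let $p'$ be its pull-back along
$\lambda^r:X^r\to X_K^r$. Composition of paths with $\lambda$ maps the total
space of $p_r$ to that of $p'$ over $X^r$. The fiber of $\bar p$ is homotopy
equivalent to a finite power of $\Omega X_K$. It is a connected simple space
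whose homotopy groups, and hence reduced homology groups, are $K$-modules. By
Theorem~\ref{t:main} we have $\secat p'\le n$. This means that $\lambda^r$
has a lifting $g$ with respect to $q:J_{n+1}(\bar p)\to X_K^r$.

The base and the fiber of $q$ are simply connected and their homotopy groups
are $K$-modules; for the fiber this follows as in Lemma~\ref{l:join}. So the
same is true of $J_{n+1}(\bar p)$. By the universal property of the
localization $\lambda^r$, we have $g\simeq s\lambda^r$ for some
$s:X_K^r\to J_{n+1}(\bar p)$. Then $qs\lambda^r\simeq\lambda^r$, and the same
property shows that $qs$ is homotopic to the identity. Hence $q$ has a
section, and $\TC_rX_K\le n$.
\end{proof}

\begin{cor}\label{c:rational}
For every simply connected ANR $X$ and every $r\ge1$,
\[
\dTC_rX_\Q=\TC_rX_\Q\le\dTC_rX .
\]
In particular, $\dcat X_\Q=\cat X_\Q\le\dcat X$.
\end{cor}

\begin{proof}
The equality is Corollary~\ref{c:fibers} for the fibration $p_r$ of $X_\Q$.
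The inequality is Theorem~\ref{t:local} with $K=\Q$.
\end{proof}

The analog invariants of Knudsen and Weinberger lie between the
distributional and the classical ones \cite{KW}, \cite[\S8]{J}. So
Corollary~\ref{c:rational} holds for them as well.

\m Recall that a morphism $A\to A'$ of commutative cochain algebras has a
\emph{homotopy retraction} if its relative Sullivan model
$A\to A\otimes\Lambda W$ has a left inverse. Part (1) below is the
description asked for in \cite{JO}.

\begin{cor}\label{c:model}
Let $X$ and $X'$ be simply connected ANRs with rational homology of finite
type, and let $(\Lambda V,d)$ be the minimal model of $X$.
\begin{enumerate}
\item $\dcat X_\Q$ is the least $n$ such that the projection
$\Lambda V\to\Lambda V/\Lambda^{>n}V$ has a homotopy retraction.
\item For $r\ge2$, let $I$ be the kernel of the multiplication
$(\Lambda V)^{\otimes r}\to\Lambda V$. Then $\dTC_rX_\Q$ is the least $n$
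such that the projection
$(\Lambda V)^{\otimes r}\to(\Lambda V)^{\otimes r}/I^{n+1}$ has a homotopy
retraction.
\item $\dcat(X_\Q\times X'_\Q)=\dcat X_\Q+\dcat X'_\Q$.
\end{enumerate}
\end{cor}

\begin{proof}
With $\cat$ and $\TC_r$ in place of $\dcat$ and $\dTC_r$, these are theorems
of F\'elix and Halperin \cite{FH}, of Carrasquel-Vera \cite{C}, and of
F\'elix, Halperin and Lemaire \cite{FHL}, respectively. Now apply
Corollary~\ref{c:rational}.
\end{proof}

\begin{rem}\label{r:seven}
Corollary~\ref{c:rational} improves Theorem~\ref{t:DJ} already for closed
$7$-manifolds. Let $M$ be the principal $S^3$-bundle over $S^2\times S^2$
whose Euler class generates $H^4$. Its minimal model is $\Lambda(a,b,x,y,z)$,
where $a,b$ are cocycles of degree $2$ and $dx=a^2$, $dy=b^2$, $dz=ab$. The
reduced rational cohomology of $M$ lies in degrees $2$, $5$ and $7$, and the
rational cup-length is $2$. The cocycle $a^2y-abz$ is not a coboundary, since
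the monomial $abz$ does not occur in $d(xy)$, $d(xz)$ or $d(yz)$. It has word
length $3$, and so $\cat M_\Q\ge3$. On the other hand, $\cat M\le7/2$ because
$M$ is simply connected. Hence $\dcat M=3$.
\end{rem}

The next theorem puts no condition on the fibers. In particular, it applies
to $\dTC_rX$ for spaces $X$ with any fundamental group.

\begin{thm}\label{t:weight}
Let $p:E\to B$ be a fibration of ANRs with $\dsecat p\le n$, and let $A$ be a
local system of $\Z[1/(n+1)!]$-modules on $B$. Then the homomorphism
$H^*(B;A)\to H^*(J_{n+1}(p);A)$ is injective.
\end{thm}

\begin{proof}
For $n=0$ there is a section, so let $n\ge1$ and put $J=J_{n+1}(p)$. The
fibers of $J\to B$ are non-empty and path connected, which gives the claim in
degrees $0$ and $1$. Let $u\in H^m(B;A)$, $m\ge2$, be a class that vanishes
on $J$. There is a fibration $q:Y\to B$ with fibers $K(A_b,m-1)$ such that a
map to $B$ from a space of CW homotopy type lifts to $Y$ if and only if it
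pulls $u$ back to zero \cite{Ro}. Over a base of CW homotopy type, the total
space of a fibration has CW homotopy type if and only if the fibers do
\cite{Sch}. Applying this to $p$ and then to $J\to B$, we see that $J$ has CW
homotopy type. So there is a map $J\to Y$ over $B$. The fibers of $q$ are
$\Z[1/(n+1)!]$-local. By Lemma~\ref{l:support} and
Proposition~\ref{p:section}, $q$ has a section, and therefore $u=0$.
\end{proof}

In the language of \cite{FG}, every non-zero class with such coefficients has
weight at most $n$ with respect to $p$. A product of $n+1$ classes from the
kernel of $p^*$ vanishes on $J_{n+1}(p)$, see \cite{Sv}, and so
Theorem~\ref{t:weight} contains Theorem~\ref{t:DJ}.

\m Finally, we show that every prime $\ell\le n+1$ has to be inverted in
Theorem~\ref{t:main} and in the case $r=1$ of Theorem~\ref{t:local}. We adapt
to simply connected spaces the contraction of projective spaces from
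\cite{DJ,KW}; for lens spaces the bound $\ell-1$ is due to Dranishnikov
\cite{D}.

\begin{thm}\label{t:sharp}
For every prime $\ell$ and every $N\ge\ell-1$ there is a simply connected
finite complex $X$ such that $X\simeq X_{\Z_{(\ell)}}$, $\cat X\ge N$ and
$\dcat X=\ell-1$.
\end{thm}

\begin{proof}
Put $m=2N$. Let the group $G$ of $\ell$-th roots of unity act by scalar
multiplication on the unit sphere of $\C^{m+1}$, with coordinates
$z_0,\dots,z_m$. For $1\le j\le m$, let $D_j$ be the set of unit vectors such
that $z_i=0$ for $i>j$ and $z_j\in[0,1]\cdot G$. Then $D_j/G$ is the
$2j$-skeleton of the lens space with its standard cell structure. Put
\[
X=(D_m/G)/(D_1/G),
\]
and let $\pi:D_m\to X$ be the projection.

Besides the base point, $X$ has one cell in each dimension $3,\dots,2m$. So
it is simply connected. Its non-zero reduced homology groups are
$H_{2j-1}(X)=\Z/\ell$, $2\le j\le m$, and so it is $\Z_{(\ell)}$-local. A
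generator $t\in H^2(D_m/G;\Z/\ell)$ satisfies $t^m\ne0$. The class $t^2$
vanishes on $D_1/G$, and hence it is the image of a class
$u\in H^4(X;\Z/\ell)$. Then $u^N\ne0$, and $\cat X\ge N$.

Let $e=(1,0,\dots,0)$. For a unit vector $z\ne-e$ consider the path
\[
\alpha_z(s)=\frac{(1-s)e+sz}{|(1-s)e+sz|},\qquad 0\le s\le1 .
\]
Along it the coordinates $z_1,\dots,z_m$ are multiplied by a non-negative
real number. So $\alpha_z$ stays in $D_j$ if $z\in D_j$. The function
$w(z)=(1+\operatorname{Re}z_0)/\ell$ is non-negative, vanishes at $-e$, and
satisfies $\sum_{g\in G}w(gz)=1$. For $z\in D_m$ put
\[
\mu_z=\sum_{g\in G}w(gz)\,\delta_{\pi\alpha_{gz}}\in\cB_\ell(P_0X),
\]
where a term with $gz=-e$ is omitted. The map $z\mapsto\mu_z$ is continuous
and $G$-invariant, and all paths in $\supp\mu_z$ end at $\pi(z)$. For
$z\in D_1$ the measure $\mu_z$ is concentrated on the constant path. So the
map descends to $X$, and $\dcat X\le\ell-1$. The opposite inequality follows
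from Corollary~\ref{c:fibers} for the fibration $p_1$, since
$\cat X\ge\ell-1$.
\end{proof}

\begin{rem}\label{r:question}
Theorem~\ref{t:sharp} concerns the category. For a fixed $r\ge2$ one can ask
whether Theorem~\ref{t:local} remains true when some primes $\ell\le n+1$ are
not inverted. Our argument does not decide this, because it makes no use of
the special form of the fibration $p_r$.
\end{rem}

\end{document}
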